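\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\piu}{\pi_{\mathrm u}}
\newcommand{\Piu}{\Pi_{\mathrm u}}
\newcommand{\Lpal}{\Lambda^{\mathrm{pal}}}
\newcommand{\sym}{^{\mathrm s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\title[Lagrangians and single hypergraphs]{Large Lagrangians are attained as uniform Tur\'an densities of single hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
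King, Sales, and Sch\"ulke proved that the Lagrangian of every palette is the uniform Tur\'an density of an infinite family of $3$-graphs, and together with Piga they later made the family finite. We show that, for some $\delta>0$, one forbidden $3$-graph suffices for every Lagrangian in $(1-\delta,1)$. We also determine these Lagrangians: they are exactly the algebraic numbers in this interval that exceed all their other real conjugates. In particular, every rational number in $(1-\delta,1)$ is the uniform Tur\'an density of a single $3$-graph, so these densities are dense in an interval and are not well-ordered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Tur\'an density of a family $\mathcal F$ of $k$-graphs is the largest edge density that large $\mathcal F$-free $k$-graphs can have in the limit. For graphs, the possible values are given by the Erd\H os--Stone--Simonovits theorem. For $k\ge3$ very few Tur\'an densities are known, and much work has gone into the set of all possible values instead. Frankl and R\"odl~\cite{FR} showed that this set is not well-ordered, and Liu and Pikhurko~\cite{LP} recently showed that it contains an interval.

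We study the variant proposed by Erd\H os and S\'os~\cite{ES}. A $3$-graph $H$ on $n$ vertices is \emph{uniformly $(d,\eta)$-dense} if every $U\subseteq V(H)$ spans at least $d\binom{|U|}{3}-\eta n^3$ edges. The \emph{uniform Tur\'an density} $\piu(\mathcal F)$ is the supremum of all $d$ such that, for every $\eta>0$, there are arbitrarily large $\mathcal F$-free uniformly $(d,\eta)$-dense $3$-graphs. Put
\[
\Piu=\{\piu(F): F\text{ is a single $3$-graph}\},
\]
and let $\Pi_{\mathrm u,\mathrm{fin}}\subseteq\Pi_{\mathrm u,\infty}$ be the corresponding sets for finite and for arbitrary families.

A good deal is known for families. King, Sales, and Sch\"ulke~\cite{KSS} proved that $\Pi_{\mathrm u,\infty}$ is not well-ordered. The set $\Pi_{\mathrm u,\mathrm{fin}}$ is dense in an interval~\cite{LP}, and $\Pi_{\mathrm u,\infty}$ contains an interval $[1-\delta,1]$ by a theorem of Li, Liu, and Pikhurko~\cite{LLP}; see also~\cite{LL}. For single $3$-graphs, the results we know of give particular values or particular sequences. They include $1/4$~\cite{GKV,RRS}, $1/27$~\cite{GKL}, $4/27$~\cite{BCKMM}, $8/27$~\cite{GIKKL}, $4/81$~\cite{KKLT}, the densities of stars~\cite{LW}, the numbers $\frac{r-1}{r}$ and $(\frac{r-1}{r})^2$~\cite{LWZZ}, a sequence converging to $1/3$~\cite{ACCYZ}, and the value $1/2$ for the tetrahedron~\cite{Bu,KKLLSW}. Our first result shows that $\Piu$ is far richer than this list.

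\begin{theorem}\label{thm:rational}
There is $\delta>0$ such that every rational number in $(1-\delta,1)$ lies in $\Piu$. In particular, $\Piu$ is dense in an interval and is not well-ordered.
\end{theorem}

This follows from a result on Lagrangians. A \emph{palette} $P$ is a set of ordered triples from a finite nonempty set $\Phi(P)$ of \emph{colours}. A \emph{weighting} of $P$ is a probability distribution $x$ on $\Phi(P)$, and the \emph{Lagrangian} of $P$ is
\[
\Lambda_P=\max_x\lambda_P(x),\qquad\text{where }\lambda_P(x)=\sum_{(a,b,c)\in P}x_ax_bx_c .
\]
Let $\Lpal$ be the set of all these numbers. It contains $\frac t6\Lambda$ for every $t\in[6]$ and every (normalised) Lagrangian $\Lambda$ of a $3$-graph, as one sees by taking $t$ orderings of each edge. A $3$-graph $F$ \emph{satisfies} $P$ if there are an ordering of $V(F)$ and a colouring $\phi$ of the pairs of vertices such that $(\phi(uv),\phi(vw),\phi(uw))\in P$ for every edge $u<v<w$.

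The main theorem of~\cite{KSS} gives $\Lpal\subseteq\Pi_{\mathrm u,\infty}$. King, Piga, Sales, and Sch\"ulke~\cite{KPSS} improved this to $\Lpal\subseteq\Pi_{\mathrm u,\mathrm{fin}}$. We replace the finite family by one $3$-graph for all Lagrangians close to $1$, and we identify these Lagrangians. Call a real algebraic number \emph{dominant} if it is larger than each of its other real conjugates over $\QQ$. Rational numbers are dominant, and dominance is preserved by $\alpha\mapsto r\alpha+s$ for rational $r>0$ and $s$.

\begin{theorem}\label{thm:main}
There is $\delta>0$ such that the following are equivalent for every $\alpha\in(1-\delta,1)$.
\begin{enumerate}[label=(\roman*)]
\item $\alpha$ is the Lagrangian of a palette.
\item $\alpha$ is a dominant algebraic number.
\item There are a single $3$-graph $F$ and a palette $Q$, not satisfied by $F$, such that $\piu(F)=\Lambda_Q=\alpha$.
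\end{enumerate}
\end{theorem}

The constant $\delta$ is very small, and we do not decide whether every palette Lagrangian below $1$ lies in $\Piu$. We do prove this, with no restriction on the value, for one class of palettes. Following~\cite{JC}, call a palette \emph{max-closed} if its colours can be linearly ordered so that the coordinatewise maximum of any two of its triples is again one of its triples.

\begin{theorem}\label{thm:max}
If $Q$ is max-closed and $\Lambda_Q<1$, then $\Lambda_Q\in\Piu$.
\end{theorem}

This covers, for example, the irrational number $(63+5\sqrt5)/1922$; see Section~\ref{sec:remarks}.

Section~\ref{sec:prelim} collects notation and the two results on palettes that we use. In Section~\ref{sec:lag} we study the arithmetic of palette Lagrangians and state two general results, a criterion for membership in $\Piu$ (Theorem~\ref{thm:criterion}) and a construction that meets it (Theorem~\ref{thm:construction}). The theorems above are deduced in Section~\ref{sec:deduce}. The criterion and the construction are proved in Sections~\ref{sec:criterion} and~\ref{sec:construction}, and Section~\ref{sec:remarks} contains some further consequences.

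\section{Preliminaries}\label{sec:prelim}

A \emph{homomorphism} from $P$ to $Q$ is a map $\Phi(P)\to\Phi(Q)$ that sends triples to triples. We write $P\to Q$ if there is one. In that case $\Lambda_P\le\Lambda_Q$, and every $3$-graph satisfying $P$ satisfies $Q$. The subpalette induced by $U\subseteq\Phi(P)$ is denoted by $P[U]$. The \emph{product} $P\times K$ has colour set $\Phi(P)\times\Phi(K)$, and a triple belongs to it if both projections are triples.

We use the analogue of the exponential graph (see~\cite{EZS}). The colours of $Q^K$ are the maps $\Phi(K)\to\Phi(Q)$, and $(f,g,h)\in Q^K$ if $(f(u),g(v),h(w))\in Q$ for all $(u,v,w)\in K$. Thus $P\times K\to Q$ if and only if $P\to Q^K$. The constant maps show that $Q\to Q^K$.

Let $\inv(P)=\{(b,a,c):(a,b,c)\in P\}$. The \emph{symmetrisation} $P\sym$ has two colours $a,\bar a$ for each $a\in\Phi(P)$, and for each $(a,b,c)\in P$ it contains
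\begin{equation}\label{eq:sym}
(a,b,c),\quad(\bar a,c,b),\quad(c,\bar b,a),\quad(\bar c,a,\bar b),\quad(b,\bar c,\bar a),\quad(\bar b,\bar a,\bar c).
\end{equation}
Exchanging each $a$ with $\bar a$ is an isomorphism between $P\sym$ and $\inv(P\sym)$.

\begin{theorem}[Lamaison~\cite{La}]\label{thm:lamaison}
For every $3$-graph $F$ we have $\piu(F)=\sup\{\Lambda_P: F\text{ does not satisfy }P\}$.
\end{theorem}

The next statement is one direction of the classification theorem of Kr\'al', Ku\v cer\'ak, Lamaison, and Tardos. (They list the last two entries of a triple in the opposite order.)

\begin{theorem}[\cite{KKLT}]\label{thm:kklt}
Let $P_1,\dots,P_r$ and $Q$ be palettes. Suppose that for every $i\in[r]$ the palette $P_i\times\prod_{j\ne i}P_j\sym$ has no homomorphism to $Q$ and none to $\inv(Q)$. Then some $3$-graph satisfies each of $P_1,\dots,P_r$ but does not satisfy $Q$.
\end{theorem}

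For a colour $u$ of $P$ and $i\in[3]$, the \emph{link} $L_i(u)$ is the set of ordered pairs that form a triple of $P$ when $u$ is inserted in position $i$. For a weighting $x$ put
\[
\deg_x(u)=\frac13\sum_{i=1}^3(x\otimes x)(L_i(u)),\qquad
\dist_x(u,v)=\sum_{i=1}^3(x\otimes x)\big(L_i(u)\mathbin{\triangle}L_i(v)\big).
\]
Since $3\deg_x(u)=\partial\lambda_P/\partial x_u$, an optimal weighting $x$ has $\deg_x(u)=\Lambda_P$ whenever $x_u>0$.

We write $|\mu|$ for the total mass of a finite measure or nonnegative vector $\mu$, and $\|\cdot\|$ for the Euclidean norm and the associated operator norm.

\section{Palette Lagrangians}\label{sec:lag}

Dominance enters because a cubic polynomial has at most one strict local maximum on each line. Such restrictions to lines were used by Ahmadi and Zhang~\cite{AZ} to study local extrema of cubics.

\begin{lemma}\label{lem:necessary}
Every palette Lagrangian is dominant.
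\end{lemma}

\begin{proof}
Let $\alpha=\Lambda_P$, and take an optimal weighting of minimal support. If the support is one colour, then $\alpha\in\{0,1\}$. Otherwise, restrict $\lambda_P$ to the support and eliminate one variable. This gives a rational polynomial $p$ of degree at most $3$ with a local maximum $p(\xi)=\alpha$.

The Hessian of $p$ at $\xi$ is negative definite. Indeed, along a null direction $z$ we would have $p(\xi+tz)=\alpha+\gamma t^3$, and necessarily $\gamma=0$. Moving along this line would then give an optimal weighting of smaller support. So $\xi$ is an isolated complex solution of the rational system $\nabla p=0$, and its coordinates generate a number field $\mathbb K$ containing $\alpha$.

Let $\sigma$ be a real embedding of $\mathbb K$ other than the identity. Then $\sigma(\xi)\ne\xi$ is also a critical point of $p$. The polynomial $h(t)=p(\xi+t(\sigma(\xi)-\xi))$ satisfies $h'(0)=h'(1)=0$ and $h''(0)<0$. Hence $h'(t)=\gamma t(t-1)$ with $\gamma>0$, and
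\begin{equation}\label{eq:conj}
\sigma(\alpha)=h(1)<h(0)=\alpha .
\end{equation}
In particular, exactly one real embedding of $\mathbb K$ fixes $\alpha$. The nonreal embeddings that fix $\alpha$ come in conjugate pairs, so $[\mathbb K:\QQ(\alpha)]$ is odd. Therefore every real embedding of $\QQ(\alpha)$ extends to a real embedding of $\mathbb K$, and~\eqref{eq:conj} completes the proof.
\end{proof}

Conversely, a dominant number is the maximum of an almost constant cubic form with controlled denominators. We identify an array $g=(g_{abc})_{a,b,c\in[d]}$ with the trilinear form $g(x,y,z)=\sum g_{abc}x_ay_bz_c$. We write $\max g$ for the maximum of $g(y,y,y)$ over probability vectors $y$.

\begin{lemma}\label{lem:cubic}
For every dominant $\theta$ there are positive integers $d$, $q_0$, and $C$ with the following property. For all large integers $N$ there is a symmetric array $g$ on $[d]$ with $\max g=\theta$ whose entries lie in $\frac1{q_0N^3}\ZZ$ and within $C/N^2$ of $\theta$.
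\end{lemma}

\begin{proof}
For rational $\theta$ take $d=1$. Otherwise let $\theta=\theta_1,\dots,\theta_d$ be the conjugates of $\theta$, and put $\xi_j=(\theta_j,\theta_j^2,\dots,\theta_j^{d-1})$. We first find a rational polynomial $p$ of degree at most $3$ with a local maximum $p(\xi_1)=\theta$.

The points $\xi_j$ are affinely independent in $\mathbb C^{d-1}$. Let $b_1,\dots,b_d$ be the corresponding barycentric coordinates, and consider
\[
p_0=\sum_j\theta_j(3b_j^2-2b_j^3)+6\theta_1b_1\sum_{1<j<k}b_jb_k-Hb_1\sum_{j<k,\ \theta_k=\overline{\theta_j}}b_jb_k .
\]
This polynomial is real, and $p_0(\xi_j)=\theta_j$ and $\nabla p_0(\xi_j)=0$ for all $j$. Substituting $b_1=1-\sum_{j>1}b_j$ shows that its quadratic part at $\xi_1$, on $\RR^{d-1}$, is
\[
3\sum_{j>1}(\theta_j-\theta_1)b_j^2-H\sum_{j<k,\ \theta_k=\overline{\theta_j}}|b_j|^2 .
\]
As $\theta$ is dominant, this is negative definite for large $H$.

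Expanded in the basis $1,\theta,\dots,\theta^{d-1}$, the conditions $p(\xi_1)=\theta$ and $\nabla p(\xi_1)=0$ become a rational linear system for the coefficients of $p$. Since the Vandermonde matrix is invertible, the real solutions of this system are the polynomials with $p(\xi_j)=\theta_j$ and $\nabla p(\xi_j)=0$ for all $j$. Rational solutions are dense among the real ones, and any rational solution close enough to $p_0$ serves as $p$.

Let $\tilde p$ be the symmetric function of three points that is affine in each point and satisfies $\tilde p(v,v,v)=p(v)$. Let $q_0$ be a common denominator of its coefficients. As $\nabla p(\xi_1)=0$, we have $\tilde p(v,v',v'')=\theta+O(N^{-2})$ whenever $v,v',v''$ are within $O(1/N)$ of $\xi_1$. Choose a simplex of diameter $O(1/N)$ that contains $\xi_1$ and has vertices $v_1,\dots,v_d\in\frac1N\ZZ^{d-1}$. Put $g_{abc}=\tilde p(v_a,v_b,v_c)$. Then $g(y,y,y)=p(\sum_a y_av_a)$ for probability vectors $y$, so $\max g=\theta$ for large $N$.
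\end{proof}

A single forbidden $3$-graph has to satisfy all denser palettes at once, and this brings in the products of Theorem~\ref{thm:kklt}. We control them through the following notion.

\begin{dfn}\label{dfn:stab}
A palette $K$ \emph{stabilises} $Q$ if there are a set $Z\subseteq\Phi(Q^K)$, a homomorphism $\rho\colon Q^K[Z]\to Q$, and $\eta>0$ such that $\rho(f)$ is a value of $f$ for every $f\in Z$, and every weighting $x$ of $Q^K$ satisfies
\begin{equation}\label{eq:stab}
\lambda_{Q^K}(x)\le\Lambda_Q-\eta\sum_{f\notin Z}x_f .
\end{equation}
\end{dfn}

\begin{theorem}\label{thm:criterion}
Suppose that $0<\Lambda_Q<1$, that $K$ stabilises $Q$, and that $K\to P\sym$ for every palette $P$ with $\Lambda_P>\Lambda_Q$. Then there are a $3$-graph $F$ and a subpalette $Q_0$ of $Q$, not satisfied by $F$, such that $\piu(F)=\Lambda_{Q_0}=\Lambda_Q$.
\end{theorem}

\begin{theorem}\label{thm:construction}
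There is $\delta>0$ such that for every dominant $\alpha\in(1-\delta,1)$ there are palettes $Q$ and $K$ that meet the assumptions of Theorem~\ref{thm:criterion} and have $\Lambda_Q=\alpha$.
\end{theorem}

\section{Proofs of Theorems~\ref{thm:rational}, \ref{thm:main}, and~\ref{thm:max}}\label{sec:deduce}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rational}]
Lemma~\ref{lem:necessary} shows that (i) implies (ii). Theorems~\ref{thm:construction} and~\ref{thm:criterion} show that (ii) implies (iii), and (iii) contains (i). Theorem~\ref{thm:rational} follows because rational numbers are dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
A single edge has uniform Tur\'an density $0$, so assume $\Lambda_Q>0$. Let $K=\{(1,2,3)\}\sym$. Then $K\to P\sym$ for every palette $P$ that has a triple. By~\eqref{eq:sym}, each colour of $K$ occurs in each of the three positions.

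Given $(f,g,h)\in Q^K$, take the coordinatewise maximum of the six triples $(f(u),g(v),h(w))$ with $(u,v,w)\in K$. The result is $(\max f,\max g,\max h)$, and it lies in $Q$. Thus $f\mapsto\max f$ is a homomorphism $Q^K\to Q$. So $K$ stabilises $Q$ with $Z=\Phi(Q^K)$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

Write $\alpha=\Lambda_Q$. If $Q_0$ is an induced subpalette of $Q$ with $\Lambda_{Q_0}=\alpha$, then $Q_0^K$ is an induced subpalette of $Q^K$. Since $\rho(f)$ is a value of $f$, the palette $K$ also stabilises $Q_0$. We may therefore assume that $Q$ is \emph{minimal}, meaning that deleting any colour lowers its Lagrangian.

We first reduce to finitely many obstructions, in the spirit of~\cite{Pi,KPSS}.

\begin{lemma}\label{lem:finite}
There is $n$ such that every palette $P$ with $\Lambda_P>\alpha$ has an induced subpalette on at most $n$ colours with no homomorphism to $Q^K$.
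\end{lemma}

\begin{proof}
By minimality, every optimal weighting $y$ of $Q$ has full support. Also $\dist_y(a,b)>0$ for distinct colours $a,b$. Otherwise $a$ and $b$ would have the same links, and replacing $b$ by $a$ would map $Q$ to a proper induced subpalette. By compactness, there is $\beta>0$ such that $\dist_y(a,b)\ge2\beta$ for all such $y,a,b$. Put $k=|\Phi(Q)|+3|\Phi(Q)|^3$.

Suppose that for every $n$ there is a counterexample $P=P_n$. Take an optimal weighting $x$ of $P$ and delete the colours of weight $0$. Then every colour $u$ has $\deg_x(u)>\alpha$.

\begin{claim}\label{clm:local}
If $n$ is large, then for every $U\subseteq\Phi(P)$ with $|U|\le k$ there is a homomorphism $\psi\colon P[U]\to Q$ such that $\psi(u)=\psi(v)$ if and only if $\dist_x(u,v)<\beta$.
\end{claim}

\begin{proof}
Suppose that sets $U=U_n$ violate this for infinitely many $n$. Sample $n-k$ colours independently from $x$, and let $\hat x$ be the empirical distribution. By Chebyshev's inequality, we can fix an outcome such that, for all $u,v\in U$,
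\[
\lambda_P(\hat x)\ge\alpha-o(1),\qquad\deg_{\hat x}(u)\ge\alpha-o(1),\qquad\dist_{\hat x}(u,v)=\dist_x(u,v)+o(1).
\]
Let $\chi$ be a homomorphism to $Q^K$ from the subpalette induced by $U$ and the sample. Pass to a subsequence on which the image of $\hat x$ under $\chi$ converges to a weighting $z$, and on which $\chi(U)$ is constant.

Then $\lambda_{Q^K}(z)\ge\alpha$. By~\eqref{eq:stab}, equality holds and $z$ is supported on $Z$. For $f\notin Z$, apply~\eqref{eq:stab} after moving a small proportion of the weight of $z$ to $f$. This gives $\deg_z(f)\le\alpha-\eta/3$. Every colour in $\chi(U)$ has degree at least $\alpha$ with respect to $z$, so $\chi(U)\subseteq Z$.

Hence $\psi=\rho\circ\chi$ is defined on $U$ and on a set of $\hat x$-measure $1-o(1)$. The image $y$ of $z$ under $\rho$ is an optimal weighting of $Q$. For $u\in U$, each link of $u$ is contained, up to measure $o(1)$, in the preimage of the corresponding link of $\psi(u)$. The three links of $u$ have total measure at least $3\alpha-o(1)$, and the three preimages have total measure $3\alpha+o(1)$. So they agree up to measure $o(1)$. It follows that $\dist_x(u,v)=\dist_y(\psi(u),\psi(v))+o(1)$ for $u,v\in U$. Thus $\psi$ has the required property for large $n$, a contradiction.
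\end{proof}

By the claim, $\dist_x(u,v)<\beta$ defines an equivalence relation on $\Phi(P)$ with at most $|\Phi(Q)|$ classes. Let $U$ contain a member of each class and, for each triple of classes that supports a triple of $P$, the colours of one such triple. Then $|U|\le k$. Extending $\psi$ to be constant on classes gives $P\to Q$, which contradicts $\Lambda_P>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\Lambda_P>\alpha$. Apply Lemma~\ref{lem:finite} to $P$ and to $\inv(P)$, and add the colours used by a homomorphism $K\to P\sym$. We obtain an induced subpalette $P'$ of $P$ on at most $2n+|\Phi(K)|$ colours such that
\[
P'\times K\not\to Q,\qquad \inv(P')\times K\not\to Q,\qquad K\to(P')\sym .
\]
Up to isomorphism, only finitely many palettes $P_1,\dots,P_r$ arise as $P'$. We have $r\ge1$ because $\alpha<1$.

Both $K$ and $\inv(K)$ map to every $P_j\sym$. So both $P_i\times K$ and $P_i\times\inv(K)$ map to $P_i\times\prod_{j\ne i}P_j\sym$. A homomorphism from this product to $Q$ would give $P_i\times K\to Q$. One to $\inv(Q)$ would give $\inv(P_i)\times K\to Q$. Neither exists, so Theorem~\ref{thm:kklt} yields a $3$-graph $F$ that satisfies every $P_i$ but not $Q$. Then $F$ satisfies every $P$ with $\Lambda_P>\alpha$, and $\piu(F)=\alpha$ by Theorem~\ref{thm:lamaison}.
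\end{proof}

\section{Proof of Theorem~\ref{thm:construction}}\label{sec:construction}

We build $Q$ in levels, each of which fixes one digit of $\alpha$. The idea of encoding digits in a tower whose weights are held in place by expansion is due to Liu and Pikhurko~\cite{LP} and to Li, Liu, and Pikhurko~\cite{LLP}. Our tower has two further tasks. It must reach $\alpha$ exactly after finitely many levels, and its bounds must survive the passage from $Q$ to $Q^K$.

\subsection{Gadgets}

Let $T$ be a palette and $R$ a digraph on a finite set $\Sigma$, and let $\mu,\nu$ be finite measures on $\Sigma^3$. Define
\begin{align*}
T[\nu,\mu]&=(\nu\otimes\mu\otimes\mu)\{(f,g,h):(f_i,g_j,h_k)\in T\text{ whenever }\{i,j,k\}=[3]\},\\
R[\mu]&=(\mu\otimes\mu)\{(g,h):(g_j,h_k)\in R\text{ whenever }j\ne k\}.
\end{align*}
We identify $\Sigma$ with the set of constant elements of $\Sigma^3$, and write $\omega(\mu)$ for the mass of the nonconstant elements. Given digraphs $R_1,\dots,R_c$, put
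\[
\Delta_j(\mu)=\tfrac12|\mu|^2-R_j[\mu],\qquad\Delta(\mu)=\sum_{j=1}^c\Delta_j(\mu).
\]

\begin{dfn}
A \emph{$(\theta,c)$-gadget} consists of a palette $T$ and digraphs $R_1,\dots,R_c$ on a common set $\Sigma$ with the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item Some probability measure $\mu$ on $\Sigma$ has $T[\mu,\mu]=\theta$ and $R_j[\mu]=\frac12$ for all $j$.
\item We have $\Delta_j(\mu)\ge0$ for all $j$ and all measures $\mu$ on $\Sigma^3$.
\item There is $\eta\in(0,1]$ such that all measures $\mu,\nu$ on $\Sigma^3$ with $|\mu|,|\nu|\in[\frac12,2]$ satisfy
\[
T[\nu,\mu]+T[\mu,\nu]\le\theta|\mu||\nu|(|\mu|+|\nu|)+\Psi(\mu)+\Psi(\nu),
\]
where $\Psi(\mu)=\frac12\Delta(\mu)+(|\mu|-1)^2-\eta\,\omega(\mu)$.
\end{enumerate}
\end{dfn}

Thus $T$ behaves as if it had density $\theta$, and any gain beyond $\theta$ is paid for by a loss in the digraphs. We need two random objects to build gadgets. Put $c(m)=\lceil m^{5/8}\rceil$.

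\begin{lemma}\label{lem:digraphs}
Let $m$ be a large even integer, let $d\le m$, and put $c=c(m)$. There are digraphs $R_1,\dots,R_c$ on $\Sigma=[d]\times\ZZ_m$ that satisfy \textup{(G2)} and
\begin{equation}\label{eq:stiff}
\Delta(\mu)\ge\frac c4\|e_\mu\|^2+\frac c8|\mu|\,\omega(\mu)
\end{equation}
for all measures $\mu$ on $\Sigma^3$, where $e_\mu\in\RR^\Sigma$ is given by $e_\mu(a,t)=\mu(a,t)-\frac1m\sum_s\mu(a,s)$. Moreover, $\Delta(\mu)=0$ if $e_\mu=0$ and $\omega(\mu)=0$.
\end{lemma}

\begin{proof}
Independently for each $j$, choose a uniformly random tournament on $\Sigma$ and a uniformly random odd $s_j\in\ZZ_m$. The involution $\pi_j(a,t)=(a,s_j-t)$ has no fixed points. Let $R_j$ consist of the tournament and all arcs $(\sigma,\pi_j\sigma)$. With positive probability, both of the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every character $\chi$ of $\ZZ_m$ with $\chi^2\ne1$ has $|\sum_j\chi(s_j)|\le c/2$.
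\item For all $\sigma,\sigma',\tau\in\Sigma$ with $\sigma\ne\sigma'$, there are at least $c/4$ indices $j$ such that $R_j$ contains neither both of $(\sigma,\tau),(\sigma',\tau)$ nor both of $(\tau,\sigma),(\tau,\sigma')$.
\end{enumerate}
Indeed, $\chi(s_j)$ has mean $0$ in (a), and each index qualifies in (b) with probability at least $\frac12-\frac2m$. Hoeffding's inequality and a union bound over at most $m+m^6$ events give the assertion.

Write $g\to_jh$ if $(g_i,h_k)\in R_j$ for all $i\ne k$. Then
\[
\Delta_j(\mu)=\frac12\sum_{g,h}\mu(g)\mu(h)\big(1-\mathbf 1[g\to_jh]-\mathbf 1[h\to_jg]\big).
\]
The pairs of constant elements contribute $\frac12\langle e_\mu,(I-\pi_j)e_\mu\rangle\ge0$. For each fixed $a$, the operator $\sum_j\pi_j$ maps a character $\chi$ to $(\sum_j\chi(s_j))\overline\chi$. It therefore has eigenvalue $-c$ on the parity character, and by (a) it has norm at most $c/2$ on the span of the characters with $\chi^2\neq1$. So these contributions sum to at least $\frac c4\|e_\mu\|^2$.

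Now let $g$ be nonconstant, say $g_1\ne g_2$, and let $h$ be arbitrary. If both $g\to_jh$ and $h\to_jg$, then $g_1=\pi_jh_3=g_2$, which is false. So all remaining terms are nonnegative. By (b) applied to $g_1,g_2,h_3$, neither relation holds for at least $c/4$ indices $j$. This gives the second term of~\eqref{eq:stiff}.
\end{proof}

For $a\in\RR_{\ge0}^{\ZZ_m}$, let $\tilde a$ be obtained from $a$ by subtracting $|a|/m$ from every entry.

\begin{lemma}\label{lem:matrix}
Let $m$ be large and let $0\le n\le m(m-1)$ be an integer. There is a $0/1$ matrix $D$, indexed by $\ZZ_m$, with zero diagonal and exactly $n$ ones, for which the following holds. Let $B$ be obtained from $D$ by putting any numbers from $[0,1]$ on the diagonal, and let $\beta$ be the average entry of $B$. Then all nonnegative vectors $a,a',b$ satisfy
\begin{multline*}
\sum_{s,t,t'}B(t-s,t'-s)\,b_sa_ta'_{t'}\\
\le\beta|b||a||a'|+m^{3/5}\big(|b|\|\tilde a\|\|\tilde a'\|+|a|\|\tilde b\|\|\tilde a'\|+|a'|\|\tilde b\|\|\tilde a\|\big).
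\end{multline*}
\end{lemma}

\begin{proof}
Write $n=km+r$ with $0\le r<m$. By Hoeffding's inequality for sampling without replacement, some $k$-subset of $\ZZ_m\setminus\{0\}$ has all nontrivial character sums of size $O(\sqrt{m\log m})$. Take the circulant matrix of this set, and add $r$ ones on an unused cyclic diagonal other than the main one. Let $J$ be the all-ones matrix. Then $E=B-\beta J$ has norm $O(\sqrt{m\log m})\le m^{3/5}$, and its entries sum to $0$.

Put $E_s(t,t')=E(t-s,t'-s)$. We must bound $\sum_sb_s\langle a,E_sa'\rangle$. Split $a$ and $a'$ into their constant parts and $\tilde a,\tilde a'$. The term with two constant parts vanishes. The term with $\tilde a$ and $\tilde a'$ is at most $|b|\|E\|\|\tilde a\|\|\tilde a'\|$. All row and column sums of $\sum_sE_s$ vanish, so in the two mixed terms we may replace $b$ by $\tilde b$. These terms are then bounded using $\sum_s|\tilde b_s|\le\sqrt m\|\tilde b\|$ and the fact that the constant part of $a$ has norm $|a|/\sqrt m$, and likewise for $a'$.
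\end{proof}

The innermost level of the tower reproduces a cubic form.

\begin{lemma}\label{lem:base}
Let $g$ be a symmetric array on $[d]$ with $\theta=\max g\in[\frac14,\frac34]$, all of whose entries are within $\frac1{64d}$ of $\theta$. Let $m$ be a multiple of $4$ that is large in terms of $d$, and suppose that $m^2g$ has integer entries. Then there is a $(\theta,c(m))$-gadget.
\end{lemma}

\begin{proof}
Take $\Sigma=[d]\times\ZZ_m$ and the digraphs of Lemma~\ref{lem:digraphs}, so (G2) holds. Put
\[
G_{abb'}=g_{abb'}+\tfrac1{16}\big(\mathbf 1[a=b]-\mathbf 1[b=b']\big)\in[\tfrac18,\tfrac78].
\]
Let $D_{abb'}$ be given by Lemma~\ref{lem:matrix} with $n=m^2G_{abb'}$. Put $((a,s),(b,t),(b',t'))$ into $T$ if $D_{abb'}(t-s,t'-s)=1$. For (G1), take the product of a maximiser of $g$ with the uniform measure on $\ZZ_m$.

For (G3), let $u=|\mu|-\omega(\mu)$ and $v=|\nu|-\omega(\nu)$. Restrict $\mu$ and $\nu$ to the constant elements, and write the marginals on $[d]$ as $up$ and $vq$, where $p,q$ are probability vectors. The nonconstant elements contribute at most $12(\omega(\mu)+\omega(\nu))$ to the left side of (G3). Summing Lemma~\ref{lem:matrix} over $a,b,b'$ and using the Cauchy--Schwarz inequality gives
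\begin{multline}\label{eq:base}
T[\nu,\mu]+T[\mu,\nu]\le uv(u\beta_1+v\beta_2)\\+6dm^{3/5}\big(\|e_\mu\|^2+\|e_\nu\|^2\big)+12\big(\omega(\mu)+\omega(\nu)\big),
\end{multline}
where $\beta_1=G(q,p,p)$ and $\beta_2=G(p,q,q)$.

Let $z=p-q$. Its entries sum to $0$, so $|g(z,z,p+q)|\le\|z\|^2/32$ and $|g(p,q,z)|\le\|z\|/64$. Hence
\begin{align*}
\beta_1+\beta_2&=g(p,p,p)+g(q,q,q)-g(z,z,p+q)-\tfrac1{16}\|z\|^2\le2\theta-\tfrac1{32}\|z\|^2,\\
|\beta_1-\beta_2|&=\big|g(p,q,z)+\tfrac1{16}(\|q\|^2-\|p\|^2)\big|\le\tfrac3{16}\|z\| .
\end{align*}
Maximising over $\|z\|$ and using $uv\le u+v$, we obtain
\begin{align*}
uv(u\beta_1+v\beta_2)&\le uv\Big((u+v)\theta-\tfrac1{64}(u+v)\|z\|^2+\tfrac3{32}|u-v|\|z\|\Big)\\
&\le\theta uv(u+v)+\tfrac9{64}(u-v)^2 .
\end{align*}
Now $(u-v)^2\le2(u-1)^2+2(v-1)^2$, and
\begin{equation}\label{eq:mass}
(u-1)^2\le2(|\mu|-1)^2+4\omega(\mu),
\end{equation}
with the same bound for $v$ and $\nu$. By~\eqref{eq:stiff}, we have $\frac12\Delta(\mu)\ge\frac c8\|e_\mu\|^2+\frac c{32}\omega(\mu)$, where $c=c(m)$. For large $m$ we have $c\ge48dm^{3/5}$ and $c\geq 32\cdot15$, so~\eqref{eq:base} gives (G3) with $\eta=1$.
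\end{proof}

Each further level adds one digit.

\begin{lemma}\label{lem:step}
The following holds for all even $m$ above some absolute constant. Let $\theta,\theta'\in[\frac14,\frac34]$ satisfy $m^2\theta-\theta'\in\frac12\ZZ$. If there is a $(\theta',c')$-gadget with $1\le c'\le m-2$, then there is a $(\theta,c(m))$-gadget.
\end{lemma}

\begin{proof}
Denote the data of the given gadget by $\Sigma',T',R'_p,\Delta'_p,\eta'$, and put $R'_{c'+1}=R'_1$. Choose $\ell\in\{c',c'+1\}$ such that $n=m^2\theta-\theta'-\ell/2$ is an integer. Then $0\le n\le m(m-1)$, so Lemma~\ref{lem:matrix} provides a matrix $D$. Let $\Sigma=\ZZ_m\times\Sigma'$. Put $((s,\sigma),(t,\tau),(t',\tau'))$ into $T$ in each of the following cases:
\begin{itemize}
\item $t\ne t'$ and $D(t-s,t'-s)=1$;
\item $t=t'=s$ and $(\sigma,\tau,\tau')\in T'$;
\item $t=t'=s+p$ for some $p\in[\ell]$, and $(\tau,\tau')\in R'_p$.
\end{itemize}
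Let $R_1,\dots,R_{c(m)}$ be the digraphs of Lemma~\ref{lem:digraphs} for $d=1$, applied to the first coordinate. Then (G2) holds. For (G1), take the product of the uniform measure on $\ZZ_m$ with the measure given by (G1) for $T'$.

To prove (G3), let $\mu_t$ be the restriction of $\mu$ to the elements of $\Sigma^3$ whose three first coordinates all equal $t$, viewed as a measure on $(\Sigma')^3$. Define $\nu_t$ in the same way. Put $a_t=|\mu_t|$, $b_t=|\nu_t|$, $u=|a|$, $v=|b|$, $\omega_\mu=|\mu|-u$, and $\omega_\nu=|\nu|-v$. Note that $\omega(\mu)=\omega_\mu+\sum_t\omega(\mu_t)$.

Let $B$ be the matrix $D$ with $B(0,0)=\theta'$ and $B(p,p)=\frac12$ for $p\in[\ell]$. Its average entry is $\theta$. Lemma~\ref{lem:matrix} gives
\begin{multline}\label{eq:step}
T[\nu,\mu]+T[\mu,\nu]\le\theta uv(u+v)\\+6m^{3/5}\big(\|\tilde a\|^2+\|\tilde b\|^2\big)+12(\omega_\mu+\omega_\nu)+\sum_tX_t,
\end{multline}
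where
\[
X_t=T'[\nu_t,\mu_t]+T'[\mu_t,\nu_t]-\theta'a_tb_t(a_t+b_t)-\sum_{p=1}^\ell\big(b_{t-p}\Delta'_p(\mu_t)+a_{t-p}\Delta'_p(\nu_t)\big).
\]
Put
\[
Y_t=X_t+\frac{\eta'}{m^2}\big(\omega(\mu_t)+\omega(\nu_t)\big),\qquad
\gamma_t=\Big(a_t-\frac1m\Big)^2+\Big(b_t-\frac1m\Big)^2,\qquad\Gamma=\sum_t\gamma_t .
\]
Call $t$ \emph{good} if $ma_s,mb_s\in[\frac12,2]$ for all $s\in\{t,t-1,\dots,t-c'\}$. For good $t$, applying (G2) and (G3) to $m\mu_t$ and $m\nu_t$ gives $Y_t\le\gamma_t/m$.

For any $t$ we have $Y_t\le2w^3+2w/m^2$, where $w=\max\{a_t,b_t\}\le2$. This is at most $20/m^3$ if $w\le2/m$. Otherwise $w^2\le4\gamma_t$, and it is at most $20\gamma_t$. An index $s$ with $ma_s$ or $mb_s$ outside $[\frac12,2]$ has $\gamma_s\ge1/(4m^2)$. So at most $4m^3\Gamma$ indices $t$ fail to be good, and altogether $\sum_tY_t\le101\,\Gamma$.

Finally, $\Gamma=\|\tilde a\|^2+\|\tilde b\|^2+\big((u-1)^2+(v-1)^2\big)/m$. As in~\eqref{eq:mass}, for large $m$ we have $101(u-1)^2/m\le(|\mu|-1)^2+\omega_\mu$. By~\eqref{eq:stiff},
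\[
\tfrac12\Delta(\mu)\ge\tfrac18c(m)\|\tilde a\|^2+\tfrac1{32}c(m)\omega_\mu\ge(6m^{3/5}+101)\|\tilde a\|^2+14\omega_\mu .
\]
The same bounds hold for $\nu$. Inserting them into~\eqref{eq:step} gives (G3) with $\eta=\eta'/m^2$.
\end{proof}

\begin{lemma}\label{lem:gadget}
There is an absolute constant $c$ such that a $(\theta,c)$-gadget exists for every dominant $\theta\in[\frac14,\frac34]$.
\end{lemma}

\begin{proof}
Let $m_j=2^{e_j}$, where $e_1$ is a large absolute constant and $e_{j+1}=\lceil3e_j/2\rceil$. Then $c(m_{j+1})=O(m_j^{15/16})\le m_j-2$. The product $A_k=m_1\cdots m_{k-1}$ divides $m_k^2$, since $e_1+\dots+e_{k-1}\le2e_k$. Put $\theta_1=\theta$, and choose $\theta_{j+1}\in[\frac14,\frac34)$ with $m_j^2\theta_j-\theta_{j+1}\in\frac12\ZZ$. Then $\theta_k=A_k^2\theta-h_k$ for some $h_k\in\frac12\ZZ$.

Let $d,q_0,C$ be given by Lemma~\ref{lem:cubic}, and fix an integer $q$ with $q^2\ge64dC$. For large $k$, let $g$ be the array for $N=qA_k$, and let $g'$ have the entries $A_k^2g_{abc}-h_k$. Then $\max g'=\theta_k$. The entries of $g'$ are within $\frac1{64d}$ of $\theta_k$ and lie in $\frac1{2q_0q^3A_k}\ZZ$. So Lemma~\ref{lem:base} applies with $m=4q_0q^3m_k$ and gives a $(\theta_k,c(m))$-gadget.

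As $q_0$ and $q$ do not depend on $k$, we have $c(m)\le m_{k-1}-2$ for large $k$. Applying Lemma~\ref{lem:step} with $m_{k-1},\dots,m_1$ in turn yields a $(\theta,c(m_1))$-gadget.
\end{proof}

\subsection{The palettes $Q$ and $K$}

Fix $c$ as in Lemma~\ref{lem:gadget} and put $L=c+5$. From now on, all implicit constants are absolute. Let $\alpha=1-\eps$ be dominant, where $\eps>0$ is smaller than a suitable absolute constant $\delta$.

Let $M$ be the least positive even integer for which $\varphi=\eps M^2-M$ is at least $c/2+1$. Then $M$ is large and $\eps M=1+O(1/M)$. Comparing with $M-2$ shows that $\varphi<c/2+4$. Choose the integer $\ell$ so that
\[
\theta=\ell/2+1-\varphi\in[\tfrac14,\tfrac34).
\]
Then $c<\ell\le c+7$. The number $\theta$ is dominant, since $\theta-M^2\alpha$ is rational. Take a $(\theta,c)$-gadget $(\Sigma,T,R_1,\dots,R_c)$ with constant $\eta$, and put $R_p=R_1$ for $c<p\le\ell$.

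The colour set of $Q$ is $\ZZ_M\times\Sigma$. We call the first coordinate of a colour its \emph{class}, and we write $i'=i+M/2$ for $i\in\ZZ_M$. A triple $((i,\sigma),(j,\tau),(k,\tau'))$ belongs to $Q$ if all of the following hold:
\begin{itemize}
\item $i\ne k$;
\item if $j=k$ and $i=k'$, then $(\sigma,\tau,\tau')\in T$;
\item if $j=k$ and $i=k+p$ with $p\in[\ell]$, then $(\tau,\tau')\in R_p$.
\end{itemize}
The product of the uniform measure on $\ZZ_M$ with the measure from (G1) shows that
\begin{equation}\label{eq:lower}
\Lambda_Q\ge1-\frac1M-\frac{1-\theta+\ell/2}{M^2}=\alpha .
\end{equation}

To define $K$, take sets $W\subseteq V$ with $|W|=4L+3$ and $|V|=M+1$. The colours of $K$ are the elements of $V$ and a new colour $r_{uv}$ for each ordered pair of distinct $u,v\in V$. Its triples are all triples of distinct elements of $W$ and all triples $(u,r_{uv},v)$.

Theorem~\ref{thm:construction} follows from the next two lemmas.

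\begin{lemma}\label{lem:stabilises}
We have $\Lambda_Q=\alpha$, and $K$ stabilises $Q$.
\end{lemma}

\begin{proof}
Fix a $3$-set $U_1\subseteq W$. Let $Z$ be the set of colours of $Q^K$ that are constant on $U_1$, and let $\rho(f)$ be this constant value. Then $\rho$ is a homomorphism $Q^K[Z]\to Q$. For a weighting $x$ of $Q^K$, put $\Omega=1-\lambda_{Q^K}(x)$. This is the probability that three independent samples $f,g,h$ from $x$ do not form a triple. We show that
\begin{equation}\label{eq:goal}
\Omega\ge\eps+\eta M^{-3}\sum_{f\notin Z}x_f .
\end{equation}
Together with~\eqref{eq:lower} and $Q\to Q^K$, this proves the lemma. We may assume that $\Omega\le\eps+M^{-3}$, so that $\Omega\le1/M+L/M^2$.

The triples $(u,r_{uv},v)$ imply the following fact.
\begin{enumerate}[label=($*$)]
\item If $f(u)$ and $h(v)$ have the same class for some distinct $u,v\in V$, then $(f,g,h)\notin Q^K$.
\end{enumerate}
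As $|V|>M$, each colour $f$ takes some class at least twice on $V$. Choose one such class and call it $\cl(f)$. Let $y_i$ be the weight of the colours with $\cl(f)=i$, and put $S=\sum_i(y_i-1/M)^2$. By $(*)$, the event $\mathcal E_1$ that $\cl(f)=\cl(h)$ excludes a triple. It has probability $1/M+S$. Hence $S\le L/M^2$, and $y_i=O(1/M)$ for all $i$.

Call the class $i$ \emph{light} if $y_i<1/(2M)$. There are at most $4L$ light classes. Call $f$ \emph{mixed} if it takes on $V$ a class that is neither light nor equal to $\cl(f)$, and let $\zeta_0$ be the weight of the mixed colours. Let $\mathcal E_2$ be the event that $f$ is mixed and $\cl(h)$ is such a class. By $(*)$, it excludes a triple. It is disjoint from $\mathcal E_1$ and has probability at least $\zeta_0/(2M)$. Hence $\zeta_0\le2L/M$.

Let $U\subseteq W$ be any $3$-set. Call $f$ \emph{$U$-pure} if it is not mixed and has class $\cl(f)$ at all three points of $U$. Let $\zeta$ be the weight of the colours that are not $U$-pure. Restricting to $U$ the $U$-pure colours with $\cl(f)=i$ gives a measure $\mu_i$ on $\Sigma^3$. Its mass $z_i$ is at most $y_i$, and $\sum_i z_i=1-\zeta$.

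\begin{claim}
For every such $U$ we have
\begin{equation}\label{eq:key}
\Omega\ge\eps+\frac S2+\frac{\zeta_0}{2M}-O\Big(\frac\zeta{M^2}\Big)+\frac\eta{M^2}\sum_i\omega(\mu_i).
\end{equation}
\end{claim}

\begin{proof}
Let $\mathcal E_3$ be the event that $f,g,h$ are $U$-pure and violate the second or third condition in the definition of $Q$ for some ordering of $U$. This event excludes a triple, and it is disjoint from $\mathcal E_1$ and $\mathcal E_2$. Its probability is
\[
\sum_i\Big(z_{i'}z_i^2-T[\mu_{i'},\mu_i]+\sum_{p=1}^\ell z_{i+p}\big(\tfrac12z_i^2+\Delta_p(\mu_i)\big)\Big)=N-\sum_{\{i,i'\}}X_i,
\]
where
\begin{align*}
N&=\sum_iz_i^2\Big((1-\theta)z_{i'}+\frac12\sum_{p=1}^\ell z_{i+p}\Big),\\
X_i&=T[\mu_{i'},\mu_i]+T[\mu_i,\mu_{i'}]-\theta z_iz_{i'}(z_i+z_{i'})-\sum_{p=1}^\ell\big(z_{i+p}\Delta_p(\mu_i)+z_{i'+p}\Delta_p(\mu_{i'})\big).
\end{align*}
Put $S'=\sum_i(z_i-1/M)^2$. Since every $z_i$ is $O(1/M)$, expanding around $1/M$ gives
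\[
N=\frac{\varphi(1-3\zeta)}{M^2}+O\Big(\frac{S'}M\Big).
\]
Suppose that $Mz_{i+p},Mz_{i'+p}\in[\frac12,2]$ for all $0\le p\le c$. Then (G2) and (G3), applied to $M\mu_i$ and $M\mu_{i'}$, give
\[
X_i+\frac\eta{M^2}\big(\omega(\mu_i)+\omega(\mu_{i'})\big)\le\frac1M\Big(\big(z_i-\tfrac1M\big)^2+\big(z_{i'}-\tfrac1M\big)^2\Big).
\]
There are $O(M^2S')$ other pairs $\{i,i'\}$, and for each of them the left side is at most $O(M^{-3})$. Hence $\mathcal E_3$ has probability at least
\[
\frac{\varphi}{M^2}-O\Big(\frac\zeta{M^2}+\frac{S'}M\Big)+\frac\eta{M^2}\sum_i\omega(\mu_i).
\]
Moreover, $S'\le2S+2\sum_i(y_i-z_i)^2\le2S+O(\zeta/M)$. Adding the probabilities of the three events and using $\eps=1/M+\varphi/M^2$ gives~\eqref{eq:key}.
\end{proof}

We apply the claim twice. For a class $i$ and $u\in W$, let $p_u(i)$ be the weight of the colours $f$ such that $f(u)$ has class $i$. By $(*)$, we have $p_u(i)p_v(i)\le\Omega\le2/M$ for $u\ne v$. So for each $i$, at most one $u\in W$ has $p_u(i)>2/\sqrt M$. As $|W|=4L+3$, there is a $3$-set $U\subseteq W$ with $p_u(i)\le2/\sqrt M$ for all $u\in U$ and all light $i$. For this set, $\zeta\le\zeta_0+24L/\sqrt M=O(M^{-1/2})$. Then~\eqref{eq:key} and $\Omega\le\eps+M^{-3}$ give $S=O(M^{-5/2})$. Consequently, there are no light classes.

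It follows that every colour that is not mixed has constant class on $V$. So for $U=U_1$ we have $\zeta=\zeta_0$, and~\eqref{eq:key} gives
\[
\Omega\ge\eps+\frac{\zeta_0}{4M}+\frac\eta{M^2}\sum_i\omega(\mu_i).
\]
The colours outside $Z$ have weight at most $\zeta_0+\sum_i\omega(\mu_i)$, so~\eqref{eq:goal} follows.
\end{proof}

The last step rests on the observation that symmetrisation roughly halves the proportion of missing pairs.

\begin{lemma}\label{lem:embed}
If $\Lambda_P>\alpha$, then $K\to P\sym$.
\end{lemma}

\begin{proof}
Take an optimal weighting $x$ of $P$ and delete the colours of weight $0$. Every colour has degree greater than $1-\eps$, so each of its three links has measure greater than $1-3\eps$.

Sample three colours independently from $x$. Let $\mathcal B_{ij}$ be the event that no triple of $P$ agrees with the sample in positions $i$ and $j$, and let $\beta_{ij}$ be its probability. The union of these three events has probability less than $\eps$. Given the colour in their common position, any two of the events are independent, and each has conditional probability at most $3\eps$. So any two of them occur together with probability at most $3\eps^2$. It follows that
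\[
\beta_{12}+\beta_{13}+\beta_{23}\le\eps+9\eps^2 .
\]

Call colours $u,v$ of $P\sym$ \emph{adjacent} if $(u,w,v)\in P\sym$ for some $w$. By~\eqref{eq:sym}, this relation is symmetric, possibly with loops. A triple $(a,b,c)\in P$ makes the pairs $\{a,c\}$, $\{\bar a,b\}$, and $\{\bar b,\bar c\}$ adjacent. Give weight $x_a/2$ to each of $a$ and $\bar a$. Then two independent random colours are nonadjacent with probability at most
\[
\tfrac14(\beta_{13}+2\beta_{12}+\beta_{23})\le\tfrac12(\eps+9\eps^2).
\]
Also, the nonneighbours of any unbarred colour have weight at most $3\eps$.

Since $|W|^3\eps<1$, mapping the elements of $W$ independently according to $x$ gives a homomorphism $K[W]\to P$ with positive probability. Fix one. Its values at distinct elements of $W$ are adjacent, and the common neighbourhood $Y$ of these values has weight at least $1-3|W|\eps$. Two independent random colours from $Y$ are therefore nonadjacent with probability at most $(\frac12+O(\eps))\eps<1/M$. By the Motzkin--Straus theorem~\cite{MS}, the set $Y$ contains a colour with a loop or a clique on $M+1$ colours. Map $V\setminus W$ to that colour, or injectively into that clique. Any two distinct $u,v\in V$ now have adjacent images, and we map $r_{uv}$ to a colour that witnesses this.
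\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Every palette Lagrangian appears in $\Piu$ after rescaling. If $\Lambda\in\Lpal$ is less than $1$ and $t\in(0,\delta)$ is rational, then $1-t+t\Lambda$ is dominant and hence lies in $\Piu$. Similarly, every real number field is generated by a Pisot number, and so by an element of $\Piu$. For ordinary Tur\'an densities, the latter statement was proved by Xiao and Yang~\cite{XY}.

Lemma~\ref{lem:necessary} also excludes values. No number $r-s\sqrt2$ with rational $r$ and $s>0$ is the Lagrangian of a palette or of a $3$-graph. Li and Liu~\cite{LL} showed that every uniform Tur\'an density below $4/27$ is a palette Lagrangian, so all these densities are dominant.

Theorem~\ref{thm:max} applies to the increasing triples of any shifted $3$-graph, and to several other examples. The palettes
\begin{gather*}
\{(1,2,3),(1,2,4),(1,3,4),(2,3,4)\},\\
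\{(3,1,2),(4,1,3),(3,2,5),(4,1,5),(4,2,5)\},\\
\{(1,2,3),(1,4,5),(2,4,5),(3,4,5)\}
\end{gather*}
are max-closed in the natural order. They consist of one ordering of each edge of $K_4^{(3)}$, of the tight cycle $C_5^{(3)}$, and of $F_{3,2}$, respectively. Their Lagrangians are listed in~\cite{KSS} as elements of $\Pi_{\mathrm u,\infty}$, and we obtain the following.

\begin{obs}
Each of $\frac1{16}$, $\frac1{25}$, and $\frac{63+5\sqrt5}{1922}$ is the uniform Tur\'an density of a single $3$-graph.
\end{obs}

It remains open whether $\Lpal\setminus\{1\}\subseteq\Piu$. Theorem~\ref{thm:criterion} holds at every density. Our construction, however, needs many classes of equal weight at the top level, and this is what confines it to values close to $1$.

\end{document}
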